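# An explicit, asymptotically optimal disc of analyticity for the dipole gas

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dimock proved that the pressure of the lattice dipole gas has an infinite-volume limit when the activity $z$ is sufficiently small and an auxiliary parameter $\varepsilon$ is suitably tuned. We remove the tuning and prove that the pressure is analytic in the whole disc $|z|<d/(2\beta)$, in every dimension $d$ and at every inverse temperature $\beta$. This zero-free radius is asymptotically optimal as $d/\beta\to\infty$. In that regime we also prove analyticity along the positive axis up to any fixed multiple of the radius. The proofs use neither a renormalization group nor a cluster expansion. They rest on a Brascamp–Lieb type theorem for complex weights.

## 1. The model and the results

### 1.1 The model

Let $d\ge1$ and $\beta>0$. Let $\mathcal E=\mathbb Z^d\times\{1,\dots,d\}$ be the set of edges, and put $\nabla u(x,\mu)=u(x+e_\mu)-u(x)$. Let $\mathcal G\subset\ell^2(\mathcal E)$ be the closure of the gradients of finitely supported functions, and let $\Pi$ be the orthogonal projection onto $\mathcal G$. Thus $\Pi=\nabla(-\Delta)^{-1}\nabla^*$ is the covariance of the gradient $\eta=\nabla\phi$ of the massless free field.

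We write $\eta_x=(\eta_{(x,\mu)})_\mu\in\mathbb R^d$, and $\mathbb E_K$ for the centred Gaussian expectation with covariance $K$. For a nonempty finite set $\Lambda\subset\mathbb Z^d$ put
$$W_\Lambda=2\sum_{x\in\Lambda}\int_{\mathbb S^{d-1}}\cos(\sqrt\beta\,\sigma\cdot\eta_x)\,d\sigma,\qquad V_\Lambda=\frac12\sum_{e}\chi_e\eta_e^2 .$$
Here $d\sigma$ is the uniform probability measure, and $\chi_e$ is half the number of endpoints of $e$ in $\Lambda$. For $\varepsilon>0$ and $z\in\mathbb C$ define
$$Z^\varepsilon_\Lambda(z)=\frac{\mathbb E_{\Pi/\varepsilon}\,e^{zW_\Lambda-(1-\varepsilon)V_\Lambda}}{\mathbb E_{\Pi/\varepsilon}\,e^{-(1-\varepsilon)V_\Lambda}},\qquad p^\varepsilon_\Lambda(z)=\frac{\log Z^\varepsilon_\Lambda(z)}{|\Lambda|},$$
using the branch of the logarithm that is real for real $z$. For $\beta=1$ this is the partition function of [D]. For $\varepsilon=1$ it is the usual grand canonical partition function, self-energies included.

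Let $\Lambda^\circ$ be the set of sites of $\Lambda$ all of whose neighbours lie in $\Lambda$. A sequence $(\Lambda_N)$ is *van Hove* if $|\Lambda_N^\circ|/|\Lambda_N|\to1$. Throughout,
$$R=\frac d{2\beta},\qquad \theta=\min\Big\{1,\frac{1+\varepsilon}2\Big\}\in\big(\tfrac12,1\big].$$

### 1.2 Previous results

The dipole potential is not absolutely summable, so the classical convergence criteria for the Mayer series do not apply.

* For $\varepsilon=1$ and all real $z>0$, thermodynamic limits were obtained from correlation inequalities by Fröhlich and Park [FP] and Fröhlich and Spencer [FS]. This method does not give analyticity.
* Analyticity of the pressure at sufficiently small activity was proved by Gawędzki and Kupiainen [GK] and by Brydges and Yau [BY]. Both use the renormalization group, and the radius is not explicit. A direct proof has been asked for in [BP] and [Lo].
* Dimock [D, Theorem 1] takes $d\ge3$, $\beta=1$ and cubes of side $L^N$. He shows that for sufficiently small $|z|$ there is an $\varepsilon(z)$ near $1$ for which $p_{\Lambda_N}^{\varepsilon(z)}(z)$ converges. Le [Le] extended this to correlation functions, and Shen [S] treated the scaling limit by another renormalization group. Both assume sufficiently small activity.
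* Convexity methods [BL, NS], recently extended to some non-convex potentials [BCS], give variance bounds and scaling limits without such smallness assumptions. They concern real potentials.

I know of no earlier explicit radius of analyticity for this model.

### 1.3 New results

**Theorem 1.** *Let $d\ge1$ and $\beta>0$.*

**(a)** *For every finite $\Lambda$, every $\varepsilon>0$ and every complex $z$ with $|z|\le\theta R$,*
$$e^{-2|z||\Lambda|}\le|Z_\Lambda^\varepsilon(z)|\le e^{2|z||\Lambda|}.$$

**(b)** *There is a function $p$ on $\{|z|<R\}\cup[0,\infty)$, holomorphic in the disc and depending only on $d$ and $\beta$, with the following property. For every $\varepsilon>0$ and every van Hove sequence, $p^\varepsilon_{\Lambda_N}\to p$ locally uniformly on $\{|z|<\theta R\}$ and pointwise on $[0,\infty)$.*

**(c)** *The Mayer series $p(z)=\sum_{n\ge1}b_nz^n$ satisfies*
$$|b_n|\le\frac2n\Big(\frac{2\beta}d\Big)^{n-1},\qquad |p(z)-2z|\le-\frac12\log\Big(1-\frac{|z|}R\Big)\quad(|z|<R).$$

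**(d)** *Let $\varepsilon=1$ and let $h:\mathcal E\to\mathbb R$ have finite support. For $|z|<R$ the correlation function $\mathbb E_\Pi[e^{ih\cdot\eta+zW_\Lambda}]/Z^1_\Lambda(z)$ has modulus at most $1$. It converges locally uniformly in this disc as $\Lambda\uparrow\mathbb Z^d$.*

Part (b) contains Dimock's theorem, for any choice of $\varepsilon(z)$, and identifies his limit with the usual pressure. In his setting the radius of analyticity is at least $d/2$. The case $\varepsilon=1$, $z\ge0$ is the previously known one [FP].

The next theorem shows that the constant in $R$ cannot be increased.

**Theorem 2.** *For every $\delta>0$ there are $c>0$ and $R_0$ such that the following holds whenever $R\ge R_0$. For every $\varepsilon>0$, every van Hove sequence and all large $N$, the function $Z^\varepsilon_{\Lambda_N}$ has at least $cR|\Lambda_N|$ zeros, counted with multiplicity, in $\{|z|<(1+\delta)R\}$.*

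Away from the negative axis one can go further.

**Theorem 3.** *For every compact $\mathcal K\subset\{\operatorname{Re}\zeta>-1\}$ there is $R_0$ such that, if $R\ge R_0$, then $Z_\Lambda^\varepsilon(R\zeta)\ne0$ for all $\zeta\in\mathcal K$, all $\varepsilon\ge1$ and all $\Lambda$. In particular, for each $M>0$ the pressure $p$ is real analytic on $(-R,MR)$ once $R$ is large enough.*

Theorems 2 and 3 apply both at high temperature in fixed dimension and at $\beta=1$ in high dimension. Theorem 2 concerns zeros. It does not exclude an analytic continuation of the limit $p$ through them.

The main tool is finite-dimensional. An *observable* is a continuous $O:\mathbb R^n\to\mathbb C$ with $|O(y)|\le Ce^{C|y|}$ for some $C$. Let $f$ be bounded and continuous, and let $A$ be a complex symmetric matrix with $\operatorname{Re}A>0$. Put
$$Z(f,A)=\int_{\mathbb R^n} f(y)e^{-y\cdot Ay/2}dy,\qquad \langle O\rangle_{f,A}=\frac1{Z(f,A)}\int_{\mathbb R^n} O(y)f(y)e^{-y\cdot Ay/2}dy,$$
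the latter when $Z(f,A)\neq0$. For a real positive definite matrix $P$, let $\mathcal C_P(O)\subset\mathbb C$ be the closed convex hull of the Gaussian expectations $\{\langle O\rangle_{1,A'}:\operatorname{Re}A'\ge P\}$.

**Theorem 4.** *Let $\lambda$ be a compactly supported complex measure on $\mathbb R^n$ with total variation $\|\lambda\|$. Let $f(y)=\exp\int\cos(q\cdot y)\,d\lambda(q)$. Suppose that*
$$P:=\operatorname{Re}A-\int qq^T\,d|\lambda|(q)>0 .$$
*Then $|Z(f,A)|\ge e^{-\|\lambda\|}|Z(1,A)|>0$, and $\langle O\rangle_{f,A}\in\mathcal C_P(O)$ for every observable $O$. In particular, for $h\in\mathbb R^n$ the expectation $\langle\cdot\rangle=\langle\cdot\rangle_{f,A}$ satisfies*
$$|\langle\cos h\cdot y\rangle|\le1,\qquad|1-\langle\cos h\cdot y\rangle|\le\tfrac12h\cdot P^{-1}h,\qquad|\langle(h\cdot y)^2\rangle|\le h\cdot P^{-1}h.\tag{1}$$

For real $A$ and $\lambda$, the last bound is a case of the Brascamp–Lieb inequality [BL]. Our induction preserves a zero-free property in many complex variables, in the spirit of Lieb and Sokal [LS]. The convex hull statement is a complex analogue of the Gaussian mixtures used by Biskup and Kotecký [BK].

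## 2. Proof of Theorem 4

We insert cosines one at a time, and show that each insertion uses up only a rank-one piece of $\operatorname{Re}A$.

### 2.1 Complex Gaussians

Let $\operatorname{Re}A\ge P>0$. Then $Z(1,A)^2=(2\pi)^n/\det A\ne0$. For real $h$, with $m=h\cdot A^{-1}h$, we have
$$\langle(h\cdot y)^2\rangle_{1,A}=m,\qquad\langle\cos h\cdot y\rangle_{1,A}=e^{-m/2}.$$
Put $v=A^{-1}h$. Then $\bar m=v^*Av$, so $\operatorname{Re}m\ge v^*Pv\ge0$. By Cauchy–Schwarz,
$$|m|^2\le(h\cdot P^{-1}h)(v^*Pv)\le(h\cdot P^{-1}h)\,|m|.$$
Since $|1-e^{-w}|\le|w|$ for $\operatorname{Re}w\ge0$, the bounds (1) hold for these Gaussians. Each bound describes a closed disc. Hence (1) holds for any expectation such that $\langle O\rangle\in\mathcal C_P(O)$ for all $O$.

### 2.2 A one-variable lemma

For $F(s)=\sum_{k\ge0} F_ks^k$ holomorphic near $0$, define the entire function
$$\mathcal BF(t)=\sum_{k\ge0}\frac{(-1)^kF_k\,t^{2k}}{(2k-1)!!},\qquad(-1)!!=1.$$
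Because $(2k)!=2^kk!\,(2k-1)!!$, the map $\mathcal B$ sends $e^{su^2/2}$ to $\cos(tu)$. Comparing coefficients also gives
$$\mathcal B[sF](t)=-t\int_0^t\mathcal BF(u)\,du.\tag2$$

**Lemma 5.** *Let $D>0$. Let $g$ be holomorphic on $\{\operatorname{Re}s<D\}$ with $\operatorname{Re}g\ge0$, and let $F$ be holomorphic near $0$. Then*
$$\big|\mathcal B[gF](1)-g(0)\,\mathcal BF(1)\big|\le\frac{\operatorname{Re}g(0)}D\max_{0\le t\le1}|\mathcal BF(t)|.\tag3$$
*Moreover,*
$$|g(s)-g(0)|\le\frac{|2D-s|^2}{D(D-\operatorname{Re}s)}\operatorname{Re}g(0).\tag4$$

*Proof.* The map $w=s/(2D-s)$ sends the half-plane onto the unit disc. By the Herglotz representation theorem, there is a positive measure $\varrho$ on the unit circle, of mass $\operatorname{Re}g(0)$, such that
$$g(s)-g(0)=\int\frac{2\omega w}{1-\omega w}\,d\varrho(\omega)=\frac1D\int\frac{\omega s}{1-\alpha_\omega s}\,d\varrho(\omega),\qquad\alpha_\omega=\frac{1+\omega}{2D}.\tag5$$
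The first integrand has modulus at most $4/(1-|w|^2)$, which gives (4).

Note that $\operatorname{Re}\alpha_\omega\ge0$ and $|\alpha_\omega|\le1/D$. Fix $\alpha=\alpha_\omega$ and put $H_\omega=sF/(1-\alpha s)$, so that $H_\omega=s(F+\alpha H_\omega)$. By (2),
$$\mathcal BH_\omega(t)=-tY(t),\qquad Y(t):=\int_0^t(\mathcal BF+\alpha\,\mathcal BH_\omega)(u)\,du.$$
Thus $Y'=\mathcal BF-\alpha tY$ and $Y(0)=0$. Solving this equation gives
$$\mathcal BH_\omega(1)=-\int_0^1e^{-\alpha(1-u^2)/2}\,\mathcal BF(u)\,du .$$
Since $\operatorname{Re}\alpha\ge0$, this has modulus at most $\max_{[0,1]}|\mathcal BF|$.

The functions $H_\omega$ are uniformly bounded on a fixed small disc. By Cauchy's estimates, $\mathcal B$ therefore commutes with integration over $\omega$. By (5),
$$\mathcal B[(g-g(0))F](1)=\frac1D\int\omega\,\mathcal BH_\omega(1)\,d\varrho(\omega),$$
and (3) follows. ∎

### 2.3 The induction

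**Proposition 6.** *Let $P>0$, let $q_j\in\mathbb R^n$, and let $a_j\in\mathbb C$ with $0<|a_j|<1$. Put*
$$f_k(y)=\prod_{j=1}^k\big(1+a_j\cos(q_j\cdot y)\big),\qquad B_k=\sum_{j=1}^k\frac{|a_j|}{1-|a_j|}\,q_jq_j^T .$$
*For every $A$ with $\operatorname{Re}A\ge P+B_k$ and every observable $O$,*
$$|Z(f_k,A)|\ge|Z(1,A)|\prod_{j=1}^k(1-|a_j|),\qquad\langle O\rangle_{f_k,A}\in\mathcal C_P(O).$$

*Proof.* The case $k=0$ holds by definition. Assume the statement for $k-1$, and let $\operatorname{Re}A\ge P+B_k$. Write $a=a_k$, $q=q_k$, $D=|a|/(1-|a|)$ and $\langle\cdot\rangle=\langle\cdot\rangle_{f_{k-1},A}$.

The induction hypothesis and §2.1 give $|\langle\cos(tq\cdot y)\rangle|\le1$ for real $t$. The lower bound follows, because
$$Z(f_k,A)=Z(f_{k-1},A)\big(1+a\langle\cos q\cdot y\rangle\big).$$

A closed convex set is an intersection of closed half-planes, and affine functions of observables are observables. It therefore suffices to assume $\mathcal C_P(O)\subset\{\operatorname{Re}w\ge0\}$ and to prove $\operatorname{Re}\langle O\rangle_{f_k,A}\ge0$.

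For $\operatorname{Re}s<D$, the matrix $A_s=A-sqq^T$ satisfies $\operatorname{Re}A_s\ge P+B_{k-1}$. By the induction hypothesis,
$$g(s):=\langle O\rangle_{f_{k-1},A_s}$$
is holomorphic on this half-plane and has nonnegative real part.

Put $F(s)=\langle e^{s(q\cdot y)^2/2}\rangle$. Then $g(s)F(s)=\langle Oe^{s(q\cdot y)^2/2}\rangle$. Since $\operatorname{Re}A>0$, we may expand under the integrals for small $|s|$, and we obtain
$$\mathcal BF(t)=\langle\cos(tq\cdot y)\rangle,\qquad\mathcal B[gF](1)=\langle O\cos q\cdot y\rangle.$$
By (3), the covariance $\Gamma=\langle O\cos q\cdot y\rangle-\langle O\rangle\langle\cos q\cdot y\rangle$ satisfies $|\Gamma|\le D^{-1}\operatorname{Re}\langle O\rangle$. Finally,
$$\langle O\rangle_{f_k,A}=\langle O\rangle+\frac{a\,\Gamma}{1+a\langle\cos q\cdot y\rangle}.$$
The last term has modulus at most $D|\Gamma|\le\operatorname{Re}\langle O\rangle$. So the real part of the sum is nonnegative. ∎

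### 2.4 Passing to the exponential

For an integer $N>\|\lambda\|$, partition the support of $\lambda$ into finitely many Borel sets $S_j$ of diameter at most $1/N$. Choose $q_j\in S_j$ and put
$$f^{(N)}(y)=\prod_j\Big(1+\frac{\lambda(S_j)}N\cos(q_j\cdot y)\Big)^N .$$
Then $|f^{(N)}|\le e^{\|\lambda\|}$ and $f^{(N)}\to f$ pointwise. The matrix that Proposition 6 associates with this product is at most $\int qq^Td|\lambda|+o(1)I$. Also,
$$\prod_j\Big(1-\frac{|\lambda(S_j)|}N\Big)^N\ge\exp\Big(-\frac{\|\lambda\|}{1-\|\lambda\|/N}\Big).$$
For fixed $\delta>0$ and large $N$, the proposition thus applies to $f^{(N)}$ and $A+\delta I$. Let $N\to\infty$ and then $\delta\downarrow0$. Dominated convergence and the closedness of $\mathcal C_P(O)$ give Theorem 4. ∎

## 3. The finite-volume covariance

Put $c_e=\varepsilon+(1-\varepsilon)\chi_e$. This equals $1$, $(1+\varepsilon)/2$ or $\varepsilon$ when $e$ has two, one or no endpoints in $\Lambda$.

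Absorbing $V_\Lambda$ into the Gaussian measure gives the covariance $\tilde K$ that equals $(\Pi c\Pi)^{-1}$ on $\mathcal G$ and vanishes on $\mathcal G^\perp$. Equivalently,
$$h\cdot\tilde Kh=\sup_{v\in\mathcal G}\,(2h\cdot v-v\cdot cv).\tag6$$
Let $K$ be the compression of $\tilde K$ to the edge set $\mathcal E_\Lambda=\Lambda\times\{1,\dots,d\}$, and let $K_{xx}$ denote its diagonal $d\times d$ blocks. Then $Z^\varepsilon_\Lambda(z)=\mathbb E_Ke^{zW_\Lambda}$.

For $U\subset\Lambda^\circ$, let $\Pi_U$ be the orthogonal projection onto $\{\nabla u:\operatorname{supp}u\subset U\}\subset\mathbb R^{\mathcal E_\Lambda}$. Its rank is $|U|$.

**Lemma 7.**

1. *$0\le K\le\theta^{-1}I$. If $\varepsilon\ge1$, then $\operatorname{tr}K_{xx}\le1$.*
2. *$\operatorname{tr}K\le|\Lambda|+2d\,|\Lambda\setminus\Lambda^\circ|$.*
3. *For $U\subset\Lambda^\circ$ we have $K\Pi_U=\Pi_U$ and $K\ge\Pi_U$.*

*Proof.* (1) Dropping the constraint in (6) gives $\tilde K\le c^{-1}$, and $c\ge\theta$ on $\mathcal E_\Lambda$. If $\varepsilon\ge1$ then $c\ge1$, so $\tilde K\le\Pi$. Finally $\operatorname{tr}\Pi_{xx}=1$, since the Fourier symbol of $\Pi$ is a rank-one projection.

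(2) Compress $K$ to the edges with both endpoints in $\Lambda$. This matrix has norm at most $1$. Its range consists of gradients of functions on $\Lambda$, so its rank, and hence its trace, is at most $|\Lambda|$. There are at most $d|\Lambda\setminus\Lambda^\circ|$ other edges in $\mathcal E_\Lambda$, and each contributes at most $2$.

(3) A vector $v$ in the range of $\Pi_U$ belongs to $\mathcal G$ and is supported where $c=1$. Hence $Kv=v$. It follows that $K-\Pi_U=(I-\Pi_U)K(I-\Pi_U)\ge0$. ∎

## 4. Proof of Theorem 1

### Part (a)

Write $\eta=K^{1/2}y$ with $y$ standard Gaussian, and put $q_{x,\sigma}=\sqrt\beta\,K^{1/2}(\delta_x\otimes\sigma)$. Then $zW_\Lambda=\int\cos(q\cdot y)\,d\lambda(q)$ with
$$\lambda=2z\sum_{x\in\Lambda}\int\delta_{q_{x,\sigma}}\,d\sigma .$$
Since $\int\sigma\sigma^Td\sigma=I/d$, we have
$$\|\lambda\|=2|z||\Lambda|,\qquad\int qq^Td|\lambda|=\frac{|z|}RK\le\frac{|z|}{\theta R}I.$$
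Theorem 4 with $A=I$ gives the lower bound for $|z|<\theta R$. Continuity extends it to the closed disc. The upper bound follows from $|W_\Lambda|\le2|\Lambda|$.

The derivative $(p_\Lambda^\varepsilon)'$ equals $|\Lambda|^{-1}\langle W_\Lambda\rangle$. So the first bound in (1) gives
$$|(p^\varepsilon_\Lambda)'(z)|\le2\qquad(|z|<\theta R).\tag7$$
For $\varepsilon=1$ we have $P\ge(1-|z|/R)I$, and the second bound in (1) gives
$$|(p^1_\Lambda)'(z)-2|\le\frac{\beta\operatorname{tr}K}{d\,|\Lambda|\,(1-|z|/R)}\le\frac1{2(R-|z|)}.\tag8$$

### Part (b)

First let $z\ge0$. For covariances $K\ge K'\ge0$ on $\mathbb R^{\mathcal E_\Lambda}$, we claim that
$$0\le\log\mathbb E_{K'}e^{zW_\Lambda}-\log\mathbb E_Ke^{zW_\Lambda}\le\frac z{2R}\operatorname{tr}(K-K').\tag9$$

Expanding the exponential gives $e^{zW_\Lambda}=\int e^{ih\cdot\eta}\,dm(h)$ for a finite positive measure $m$. Hence $\mathbb E_Ke^{zW_\Lambda}=\int e^{-h\cdot Kh/2}\,dm(h)$, which is decreasing in $K$. This is the first inequality.

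For the second, write $\eta=\eta'+\xi$ with independent Gaussian summands of covariances $K'$ and $K-K'$. The Hessian of $zW_\Lambda$ has norm at most $z/R$. Jensen's inequality and Taylor's formula give
$$\mathbb E_\xi\, e^{zW_\Lambda(\eta'+\xi)}\ge\exp\Big(zW_\Lambda(\eta')-\frac z{2R}\operatorname{tr}(K-K')\Big).$$
Averaging over $\eta'$ proves (9).

Now tile $\mathbb Z^d$ by cubes $Q$ of side $\ell\ge3$. Let $k$ be the number of tiles contained in $\Lambda=\Lambda_N$, and let $U$ be the union of their interiors $Q^\circ$. A tile that meets both $\Lambda$ and its complement contains a point of $\Lambda\setminus\Lambda^\circ$. Hence $k\ell^d/|\Lambda|\to1$.

Under $\mathbb E_{\Pi_U}$, the fields in these $k$ tiles are independent and identically distributed, and $\eta_x=0$ elsewhere. Therefore
$$\log\mathbb E_{\Pi_U}e^{zW_\Lambda}=k\ell^d\pi_\ell(z)+2z(|\Lambda|-k\ell^d),\qquad\pi_\ell(z):=\ell^{-d}\log\mathbb E_{\Pi_{Q^\circ}}e^{zW_Q}.$$
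Apply (9) with $K'=\Pi_U$. Using Lemma 7 and $\operatorname{tr}\Pi_U=k(\ell-2)^d$, we get
$$\limsup_{N\to\infty}|p^\varepsilon_{\Lambda_N}(z)-\pi_\ell(z)|\le\frac z{2R}\Big(1-\big(1-\tfrac2\ell\big)^d\Big).$$
The right side tends to $0$ as $\ell\to\infty$. Thus $p(z)=\lim_\ell\pi_\ell(z)$ exists and $p^\varepsilon_{\Lambda_N}(z)\to p(z)$. The limit depends neither on $\varepsilon$ nor on the sequence.

By (7), the holomorphic functions $p^\varepsilon_{\Lambda_N}$ are uniformly bounded on $\{|z|<\theta R\}$. They converge on $[0,\theta R)$, so by Vitali's theorem they converge locally uniformly in the disc. Taking $\varepsilon=1$ defines $p$ on $\{|z|<R\}$. The identity theorem shows that all the other limits agree with it.

### Part (c)

Bounds (7) and (8) pass to the limit. Cauchy's estimate applied to $|p'|\le2$ gives the bound on $b_n$. Integrating (8) along a radius gives the other inequality.

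### Part (d)

By evenness we may replace $e^{ih\cdot\eta}$ by $\cos h\cdot\eta$. Repeat the argument for (a) with $\Pi$ compressed to $\mathcal E_\Lambda\cup\operatorname{supp}h$. Then (1) bounds the correlation function by $1$.

For real activities we use Ginibre's argument [G], as in [FP]. Allow site-dependent activities $z_x\ge0$. If $\eta,\eta'$ are independent copies of the Gaussian field, then $\xi_\pm=(\eta\pm\eta')/2$ are independent and identically distributed. Moreover,
$$\cos h\cdot\eta+\cos h\cdot\eta'=2\cos (h\cdot\xi_+)\cos (h\cdot\xi_-),$$
$$\cos h\cdot\eta-\cos h\cdot\eta'=-2\sin (h\cdot\xi_+)\sin (h\cdot\xi_-).$$
Write the covariance of two cosines using the two copies, and expand the exponential. The result is a positive superposition of squares, so the covariance is nonnegative.

The correlation function is therefore increasing in each $z_x$, and hence in $\Lambda$. It converges for $z\in[0,R)$, and Vitali's theorem completes the proof. ∎

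## 5. Proof of Theorem 2

Define
$$u_\Lambda(\zeta)=\frac{\log|Z_\Lambda^\varepsilon(R\zeta)|}{R|\Lambda|}-2\operatorname{Re}\zeta .$$
This function is subharmonic and satisfies $u_\Lambda(\zeta)\le4|\zeta|$. Its Laplacian is $2\pi/(R|\Lambda|)$ times the counting measure of the zeros of $\zeta\mapsto Z_\Lambda^\varepsilon(R\zeta)$. By Theorem 1(b) and (c), for large $N$,
$$|u_{\Lambda_N}(\zeta)|\le1/R\qquad(|\zeta|\le\tfrac14).\tag{10}$$

**A lower bound at negative activity.** Put $r=1+\delta/2$. We claim that, for large $N$,
$$u_{\Lambda_N}(-r)\ge\frac{(r-1)^2}r-\frac rR.\tag{11}$$
We have $R|\Lambda|\,u_\Lambda(-r)=\log\mathbb E_Ke^{H}$, where
$$H(\eta)=2rR\sum_{x\in\Lambda}\int\big(1-\cos(\sqrt\beta\,\sigma\cdot\eta_x)\big)\,d\sigma .$$
For $a>0$, let $v$ be the gradient of the function $\frac a2(-1)^{x_1}1_{\Lambda^\circ}(x)$. Then $v$ is bounded, and $v_x=\pm ae_1$ at all but $o(|\Lambda|)$ sites of $\Lambda$.

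By Lemma 7, $Kv=v$. So the density $e^{v\cdot\eta-|v|^2/2}$ shifts the Gaussian by $v$, and Jensen's inequality gives
$$\log\mathbb E_Ke^H\ge\mathbb E_KH(\eta+v)-\tfrac12|v|^2 .$$
Next,
$$\mathbb E_K\cos\big(\sqrt\beta\,\sigma\cdot(\eta_x+v_x)\big)=e^{-\beta\sigma\cdot K_{xx}\sigma/2}\cos(\sqrt\beta\,\sigma\cdot v_x)\le\cos(\sqrt\beta\,\sigma\cdot v_x)+\tfrac\beta2\,\sigma\cdot K_{xx}\sigma .$$
Hence $\mathbb E_KH(\eta+v)\ge H(v)-\frac r2\operatorname{tr}K$.

Now use $1-\cos t\ge t^2/2-t^4/24$, the moments $\int\sigma_1^2\,d\sigma=1/d$ and $\int\sigma_1^4\,d\sigma\le3/d^2$, and Lemma 7(2). This yields
$$\liminf_{N\to\infty}R\,u_{\Lambda_N}(-r)\ge\frac{(r-1)a^2}2-\frac{ra^4}{16R}-\frac r2 .$$
With $a^2=4R(r-1)/r$, the right side equals $R(r-1)^2/r-r/2$. This proves (11).

**Conclusion.** We use the following compactness theorem [H, Theorem 4.1.9]. Suppose a sequence of subharmonic functions on a domain is locally uniformly bounded above and does not tend to $-\infty$ locally uniformly. Then a subsequence $u_k$ converges in $L^1_{\rm loc}$ to a subharmonic function $u$, and $\limsup_k u_k\le u$ at every point.

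Suppose Theorem 2 fails for some $\delta$. Then for each $k$ there are parameters with $R\ge k$, and a van Hove sequence, for which infinitely many $N$ give fewer than $R|\Lambda_N|/k$ zeros. Choose such an $N$ for which (10) and (11) hold, and call the resulting function $u_k$.

Take a subsequential limit $u$ on $\{|\zeta|<1+\delta\}$. The mass of $\Delta u_k$ in this disc is at most $2\pi/k$, so $u$ is harmonic. By (10), $u$ vanishes near $0$, and hence identically. But (11) gives $u(-r)\ge(r-1)^2/r>0$, a contradiction. ∎

In particular, the hypothesis of Theorem 4 cannot be weakened to $\operatorname{Re}A>\gamma\int qq^Td|\lambda|$ with any constant $\gamma<1$.

## 6. Proof of Theorem 3

We now insert a whole site at a time, comparing its weight with a complex Gaussian.

Choose $0<b_0<b<a<1$ with $\operatorname{Re}\zeta\ge-b_0$ on $\mathcal K$, and put $\tau=1/(1-a)$. Assume $R\ge2\tau$. Constants $C$ depend only on $\mathcal K$ and these choices, and not on $d,\beta,\varepsilon$ or $\Lambda$.

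**The single-site weight.** Put $t_x=|\eta_x|^2/2$ and $X=\sqrt d\,\sigma_1$, with $\sigma$ uniform on the sphere. By rotation invariance,
$$R\zeta\,(W_\Lambda-2|\Lambda|)=-\zeta\sum_{x\in\Lambda}\psi(t_x),\qquad\psi(t)=2R\,\mathbb E\big[1-\cos(X\sqrt{t/R})\big].$$
The function $\psi$ is entire, and $0\le\psi(t)\le t$ for $t\ge0$. We have $\mathbb EX^2=1$ and $\mathbb EX^{2k}\le(2k-1)!!$. Therefore
$$|\psi(t)-t|\le2R\Big(e^{|t|/(2R)}-1-\frac{|t|}{2R}\Big),$$
which tends to $0$ locally uniformly as $R\to\infty$.

Consider the half-strip $\Sigma=\{\operatorname{Re}t\ge-\tau,\ |\operatorname{Im}t|\le\tau\}$. There $(\operatorname{Im}\sqrt t)^2=(|t|-\operatorname{Re}t)/2\le2\tau\le R$, so
$$|\psi'(t)|=\Big|\mathbb E\Big[X^2\int_0^1\cos(uX\sqrt{t/R})\,du\Big]\Big|\le\mathbb E[X^2\cosh X]\le2\sqrt e .$$
Comparing $t$ with $\max(\operatorname{Re}t,0)$ shows that $|e^{-\zeta\psi(t)}|+|e^{-\zeta t}|\le Ce^{b_0\operatorname{Re}t}$ on $\Sigma$.

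Set $\varphi_\zeta(t)=e^{-bt}(e^{-\zeta\psi(t)}-e^{-\zeta t})$. By dominated convergence,
$$\kappa:=\sup_{\zeta\in\mathcal K}\int_{\partial\Sigma}|\varphi_\zeta(w)|\,|dw|\longrightarrow0\qquad\text{as }R\to\infty,\text{ uniformly in }d.$$

For $t\ge0$, Cauchy's formula gives $\varphi_\zeta(t)=\frac1{2\pi i}\int_{\partial\Sigma}\frac{\varphi_\zeta(w)}{w-t}dw$. On the side of $\Sigma$ with outward normal $\mathsf n\in\{i,-i,-1\}$ we have $\operatorname{Re}(\bar{\mathsf n}w)=\tau$ and
$$\frac1{w-t}=\bar{\mathsf n}\int_0^\infty e^{-u\bar{\mathsf n}(w-t)}\,du .$$
Consequently,
$$e^{-\zeta\psi(t)}=e^{-\zeta t}+\int e^{st}\,d\nu(s)\qquad(t\ge0).\tag{12}$$
Here $\nu$ is a complex measure on the three rays $b+\bar{\mathsf n}[0,\infty)$, which lie in $\{\operatorname{Re}s\le b\}$. It satisfies $d|\nu|\le\kappa e^{-\tau|s-b|}|ds|$.

**The induction.** Fix $\zeta\in\mathcal K$ and number the sites $1,\dots,|\Lambda|$. For complex $s_j$ with $\operatorname{Re}s_j<a$, put
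$$Z_k=\mathbb E_K\Big[\prod_{j\le k}e^{-\zeta\psi(t_j)}\prod_{j>k}e^{s_jt_j}\Big].$$
Since $K\le I$ and $a<1$, this is finite and holomorphic in the $s_j$. Let $\langle\cdot\rangle_k$ be the corresponding normalized expectation. We claim that if $\kappa$ is small enough, then for all $k$ and all such $s_j$,
$$Z_k\ne0,\qquad|\langle t_x\rangle_k|\le\tau/2\quad\text{for all }x\in\Lambda.\tag{13}$$

For $k=0$, write $\eta=K^{1/2}y$. The weight is Gaussian with $A=I-K^{1/2}SK^{1/2}$, where $S$ multiplies $\eta_j$ by $s_j$. Since $\operatorname{Re}A\ge(1-a)I$, §2.1 and Lemma 7(1) give $Z_0\neq0$ and $|\langle t_x\rangle_0|\le\frac\tau2\operatorname{tr}K_{xx}\le\frac\tau2$.

Assume (13) for $k$. Fix all variables except $s=s_{k+1}$, and put $F(s)=Z_k(s)/Z_k(-\zeta)$. Then $F'/F=\langle t_{k+1}\rangle_k$, so $|F(s)|\le e^{\tau|s+\zeta|/2}$. It follows that
$$\int(1+|s|)^2|F(s)|\,d|\nu|(s)\le C\kappa .$$
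By (12), $Z_{k+1}=Z_k(-\zeta)\big(1+\int F\,d\nu\big)$. This is nonzero if $C\kappa<1$.

For $x\in\Lambda$ and $|\omega|=1$, the function $g(s)=\tau/2-\omega\langle t_x\rangle_k$ is holomorphic with nonnegative real part on $\{\operatorname{Re}s<a\}$. Apply (4), centred at $-\zeta$, with $D=a+\operatorname{Re}\zeta\ge a-b_0$. This gives
$$|g(s)-g(-\zeta)|\le C(1+|s|)^2\operatorname{Re}g(-\zeta)\qquad(\operatorname{Re}s\le b).$$
By (12) again,
$$\frac\tau2-\omega\langle t_x\rangle_{k+1}=g(-\zeta)+\frac{\int\big(g(s)-g(-\zeta)\big)F(s)\,d\nu(s)}{1+\int F\,d\nu}.$$
The fraction has modulus at most $\frac{C^2\kappa}{1-C\kappa}\operatorname{Re}g(-\zeta)$. For $\kappa$ below a threshold depending only on $\mathcal K$, the right side therefore has nonnegative real part. Since $\omega$ is arbitrary, (13) holds for $k+1$.

At $k=|\Lambda|$ we obtain $Z^\varepsilon_\Lambda(R\zeta)\ne0$.

For the last assertion, take $\mathcal K=[-\frac12,M]+i[-1,1]$. On the interior of $R\mathcal K$ the functions $p^1_{\Lambda_N}$ are holomorphic, vanish at $0$, and have real part at most $2|z|$. They are therefore locally uniformly bounded. They converge on $[0,MR)$ by Theorem 1(b), so Vitali's theorem shows that $p$ is analytic there. Theorem 1(b) covers $(-R,0]$. ∎

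## 7. General charge-symmetric gases

Theorem 4 uses no lattice structure. For charge-symmetric gases with potentials of positive type, it replaces the integrability condition of the classical theory by an $L^2$ operator bound.

**Corollary 8.** *Let $(\Omega,\rho)$ be a finite measure space. Let $v(x,x')=\langle q_x,q_{x'}\rangle$, where $x\mapsto q_x$ is a bounded measurable map into a separable real Hilbert space. Let $\|v\|$ be the norm of the integral operator with kernel $v$ on $L^2(\rho)$. Then*
$$\Xi(z)=\sum_{n\ge0}\frac{z^n}{n!}\sum_{s\in\{\pm1\}^n}\int_{\Omega^n}\exp\Big(-\frac\beta2\sum_{i,j=1}^ns_is_j\,v(x_i,x_j)\Big)d\rho^{\otimes n}$$
*satisfies $|\Xi(z)|\ge e^{-2|z|\rho(\Omega)}$ whenever $2\beta\|v\||z|\le1$.*

*Proof.* In finite dimension, $\Xi(z)=\mathbb E\exp\big(2z\int\cos(\sqrt\beta\,q_x\cdot y)\,d\rho(x)\big)$ with $y$ standard Gaussian. Define $(Ty)(x)=q_x\cdot y$. Then $\int q_xq_x^T\,d\rho=T^*T$, while $v$ is the kernel of $TT^*$, so the two operators have the same norm. Theorem 4 and continuity in $z$ give the claim.

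In general, project the $q_x$ onto increasing finite-dimensional subspaces with dense union. This does not increase $\|v\|$. Every Boltzmann factor lies in $(0,1]$, so the partition functions converge by dominated convergence. ∎

For example, consider continuum dipoles in a bounded region $\Lambda\subset\mathbb R^d$. Take $\Omega=\Lambda\times\mathbb S^{d-1}$, $d\rho=dx\,d\sigma$ and $v=(\sigma\cdot\nabla_x)(\sigma'\cdot\nabla_{x'})C(x-x')$. Here $C$ is any real, even, regularized Coulomb potential with $0\le\hat C(k)\le|k|^{-2}$ and $\int|k|^2\hat C(k)\,dk<\infty$.

For $f\in L^2(\rho)$, put $m(x)=\int\sigma f(x,\sigma)\,d\sigma$. By Plancherel's theorem and Cauchy–Schwarz, $\langle f,vf\rangle\le\|m\|_2^2\le\|f\|_2^2/d$. Thus the same disc $|z|\le d/(2\beta)$ is zero-free, for every region and every such regularization.
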